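\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Asymptotically nonexpansive mappings]{A reflexive Banach space without
the fixed point property for asymptotically nonexpansive mappings}
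\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable reflexive Banach space, a bounded closed convex subset
$C$ of it and a fixed point free mapping $T:C\rightarrow C$ such that the
Lipschitz constants of $T^{n}$ tend to $1$. The space can be chosen to have
normal structure. Thus neither Kirk's theorem nor the recent fixed point theorem
for reflexive spaces extends to the asymptotically nonexpansive mappings of
Goebel and Kirk.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonempty bounded closed convex subset of a real Banach space $X$. A
mapping $T:C\rightarrow C$ is called nonexpansive if its Lipschitz constant does
not exceed $1$, and $X$ has the fixed point property (FPP) if all such mappings,
on all such sets, have fixed points. Following Goebel and Kirk \cite{GoKi}, we
call $T$ asymptotically nonexpansive if
\begin{equation*}
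\Vert T^{n}x-T^{n}y\Vert \leq k_{n}\Vert x-y\Vert ,\qquad x,y\in C,\ n\geq 1,
\end{equation*}
where $k_{n}\rightarrow 1$. It is an old problem whether the fixed point theory
of this class differs from that of nonexpansive mappings.

Asymptotically nonexpansive mappings have fixed points if $X$ is uniformly convex
\cite{GoKi}, is nearly uniformly convex \cite{Xu}, or has uniform normal structure
\cite{KiXu}; see \cite{DoLo} for further results. All these spaces are reflexive
and have normal structure, so they have FPP by Kirk's theorem \cite{Ki}. This led
to the question, recalled in \cite{Wi}, whether normal structure is sufficient.
Wi\'{s}nicki \cite{Wi}, building on \cite{KiMaSh}, proved that asymptotically
nonexpansive mappings have fixed points whenever all spaces finitely
representable in $X$ have FPP. He put this forward as evidence for the conjecture
that the two fixed point properties coincide.

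In 2026 it was shown in \cite{OA} that every reflexive space has FPP. By
Wi\'{s}nicki's theorem, asymptotically nonexpansive mappings therefore have fixed
points in all superreflexive spaces. On the other hand, Barroso \cite{Ba} renormed
$c_{0}$ to have FPP. In view of \cite{DoLeTu} this disproves the conjecture, in a
nonreflexive space and by means of a set which is not weakly compact. These
results leave the reflexive case undecided.

In the present paper we settle it. Theorem \ref{main} gives a fixed point free
asymptotically nonexpansive mapping in a reflexive space, and Theorem \ref{normal}
shows that the space can have normal structure as well.

The proof is organized as follows. In Section 2 we approximate almost
nonexpansive functions by nonexpansive ones whose difference quotients form a
relatively weakly compact set. In Section 3 we apply this, with increasing
accuracy, to a form of Alspach's example \cite{Al}, and obtain a fixed point free
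nonexpansive mapping $R$ in a $c_{0}$-sum of Banach spaces. In Section 4 we pass
to a mapping $T=JRD$, where $DJ$ is the identity and the local Lipschitz constant
of $J$ is close to $1$ at approximate fixed points of $R$. The linearizations of
the iterates $T^{n}$, divided by suitable $k_{n}\rightarrow 1$, preserve a weakly
compact set, and the interpolation method of \cite{DFJP} produces the reflexive
space. The use of this method together with the double limit criterion to obtain
nonlinear mappings into reflexive spaces goes back to Kalton \cite{Ka}; see also
\cite{BaLa}.

\section{An approximation theorem}

We write r.w.c.\ for relatively weakly compact. The letters $\cU,\cV$ denote free
ultrafilters on $\N=\{1,2,\dots \}$, and ``for almost all $i$'' refers to the
ultrafilter at hand. We use the following classical facts (see \cite{Gr,Di}).

\begin{enumerate}
\item[(W1)] A bounded set $A\subset \ell _{\infty }(\Gamma )$ is r.w.c.\ iff
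\begin{equation*}
\lim_{i\rightarrow \cU}\lim_{j\rightarrow \cV}f_{i}(\gamma _{j})
=\lim_{j\rightarrow \cV}\lim_{i\rightarrow \cU}f_{i}(\gamma _{j})
\end{equation*}
for all $f_{i}\in A$, $\gamma _{j}\in \Gamma $ and all $\cU,\cV$. Consequently, if
$A_{1},\dots ,A_{m}\subset \ell _{\infty }(\Gamma )$ are r.w.c.\ and
$F:\R^{m}\rightarrow \R$ is continuous, then
$\{F(f_{1},\dots ,f_{m}):f_{l}\in A_{l}\}$ is r.w.c.
\item[(W2)] The closed absolutely convex hull of an r.w.c.\ set is weakly compact.
A set which, for every $\e>0$, lies within distance $\e$ of some r.w.c.\ set is
r.w.c.
\end{enumerate}

In the next two lemmas a measure is a nonnegative measure on $\N$ of mass at most
$1$, and intervals are intervals of integers. The first lemma provides short
jumps to the left which depend very little on the underlying measure.

\begin{lemma}
\label{jump}Let $0<\delta <1$. There are numbers $a_{1}>a_{2}>\dots >0$, a
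probability space and, for every measure $\lambda $, a set $S^{\lambda }\subset \N$
with $\lambda (S^{\lambda })\leq \delta $ and a random mapping
$\pi ^{\lambda }:\N\rightarrow \N$ with $\pi ^{\lambda }(p)\leq p$, such that

\begin{enumerate}
\item[(i)] if $\pi ^{\lambda }(p)<p$, then $\lambda [\pi ^{\lambda }(p),p]<\delta $;
\item[(ii)] if $p\notin S^{\lambda }$, $t\leq p$ and $\lambda [t,p]<a_{1}$, then
$\lambda [\pi ^{\lambda }(p),p]\geq a_{t}$;
\item[(iii)] $\int \PP(\pi ^{\lambda }(p)\neq \pi ^{\mu }(p))\,
d(\lambda \wedge \mu )(p)\leq \delta $ for all measures $\lambda ,\mu $.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=4/\delta $, $a_{i}=\exp (-2A^{i})$, $b_{i}=\exp (-A^{i})$ for $i\geq 1$, and
$b_{0}=b_{1}$. Here $A$ is so large that
\begin{equation*}
\sum_{i\geq 0}b_{i}<\delta ,\qquad Kb_{i+1}<a_{i},\qquad
\sum_{i\geq 1}\frac{2(i+2)\log K}{A^{i}}\leq \frac{\delta }{2}.
\end{equation*}
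Let $\tau _{i}\in [a_{i},b_{i}]$ be independent, with $\log \tau _{i}$ uniformly
distributed, and let $\sigma (m)=\min \{i:\tau _{i}\leq m\}$ for $m>0$. If
$\lambda \{p\}=0$, put $\pi ^{\lambda }(p)=p$. Otherwise define a walk starting at
$n_{0}=p$. Given $n_{j}$, let $m_{j}=\lambda [n_{j},p]$. If
$1<\sigma (m_{j})<n_{j}$, put $n_{j+1}=\sigma (m_{j})$; if not, stop and put $d=j$.
Set $\pi ^{\lambda }(p)=n_{\max (d-1,0)}$. Since $m_{j}<\tau _{1}$ for $j<d$, we
have (i).

Let $S^{\lambda }$ consist of all $p$ such that $\lambda \{p\}=0$ or
$\lambda [t,p]<b_{t-1}$ for some $t\leq p$. Note that
\begin{equation}
\lambda \{p\geq t:\lambda [t,p]<b\}\leq b,  \label{cross}
\end{equation}
so $\lambda (S^{\lambda })\leq \delta $. If $p\notin S^{\lambda }$, the walk can
stop only because $\sigma (m_{d})=1$, and then $m_{d}\geq a_{1}$. Under the
assumptions of (ii) we thus have $n_{d}<t$, $d\geq 1$ and
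$m_{d-1}\geq \tau _{n_{d}}\geq a_{t}$.

To prove (iii), let $\kappa =\lambda \wedge \mu $. The points $p$ such that
$\lambda [t,p]>K\kappa [t,p]$ for some $t\leq p$ have total $\kappa $-measure at
most $1/K$, because any finite set of them can be covered, from right to left, by
disjoint intervals of this kind. The same is true for $\mu $. Hence, outside a set
of $\kappa $-measure $\delta /2$, the ratio $\lambda [t,p]/\mu [t,p]$ lies in
$[1/K,K]$ for all $t\leq p$. For such $p$ the two walks coincide unless
$\tau _{i}\in [m_{j}/K,Km_{j}]$ for some $i$ and $j$.

Fix $i$ and condition on all $\tau _{l}$, $l\neq i$. As long as
$m_{j}<\tau _{i+1}$, we have $Km_{j}<\tau _{i}$ and the next step does not depend
on $\tau _{i}$. Therefore the first $m_{j}\geq \tau _{i+1}$, if there is one, does
not depend on $\tau _{i}$, and all later positions of the walk are at most $i+1$.
So $\tau _{i}$ only has to avoid $i+2$ fixed intervals, each of probability at
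most $2A^{-i}\log K$. Summing over $i$ gives (iii).
\end{proof}

\begin{lemma}
\label{select}Let $0<\gamma <1$. There are functions
$m_{P}:B_{\ell _{2}}\rightarrow [0,1]$, indexed by finite sets $P\subset \N$, with
$m_{P}\leq m_{P\cup Q}\leq m_{P}+m_{Q}$, and for every finite interval $I$ and
every $f\in B_{\ell _{2}}$ supported in $I$ there is a random set
$P(I,f)\subset I$, such that

\begin{enumerate}
\item[(a)] $|\ip{u}{f}|\leq \Vert f\Vert m_{P}(u)+\gamma $ for every
$u\in B_{\ell _{2}}$ and every value $P$ of $P(I,f)$;
\item[(b)] for all $(u_{i})$, $\cU$ and $\eta >0$ there is $M$ such that
$\lim_{i\rightarrow \cU}m_{Q}(u_{i})<\eta $ for every finite $Q\subset (M,\infty )$;
\item[(c)] for all $(I_{j},f_{j})$, $\cV$ and $\eta >0$ there is $M$ such that
\begin{equation*}
\lim_{j\rightarrow \cV}\PP\big(P(I_{j},f_{j})\cap (M,M']\neq \emptyset \big)
\leq \eta \quad \text{for every }M'>M.
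\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta =\gamma ^{2}/6$ and $\delta _{r}=4^{-r}\delta $, so that
$\sum_{r\geq 1}2^{r-1}\delta _{r}=\delta /2$. Take independent families
$(\pi _{r}^{\lambda })_{\lambda }$, $r\geq 1$, given by Lemma \ref{jump} for
$\delta _{r}$, with exceptional sets $S_{r}^{\lambda }$. For a measure $\rho $ we
define functions $X_{h}=X_{h}^{\rho }$, indexed by finite sets $h\subset \N$, on
the measure space with measure $\rho \otimes \PP$:
\begin{equation*}
X_{\emptyset }(n)=n,\qquad X_{h\cup \{r\}}=\pi _{r}^{\lambda _{h}}(X_{h})
\quad \text{for }h\subset [1,r),
\end{equation*}
where $\lambda _{h}$ is the distribution of $X_{h}$ under $\rho \otimes \PP$. By
Lemma \ref{jump}(i) and (\ref{cross}),
\begin{equation}
(\rho \otimes \PP)(X_{h}\geq s>X_{h\cup \{r\}})\leq \delta _{r}
\quad \text{for all }s\text{ and }h\subset [1,r).  \label{exit}
\end{equation}
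Let $\nu $ be another measure. Under $(\rho \wedge \nu )\otimes \PP$, the
distribution of $X_{h}^{\rho }$ on the set $\{X_{h}^{\rho }=X_{h}^{\nu }\}$ is
dominated by $\lambda _{h}^{\rho }\wedge \lambda _{h}^{\nu }$. Independence and
Lemma \ref{jump}(iii), applied at the first disagreement, yield
\begin{equation}
((\rho \wedge \nu )\otimes \PP)(X_{h}^{\rho }\neq X_{h}^{\nu }\text{ for some }h)
\leq \delta /2.  \label{agree}
\end{equation}
For $u\in B_{\ell _{2}}$ take $\rho =(u(n)^{2})_{n}$ and put
\begin{equation*}
m_{P}(u)^{2}=(\rho \otimes \PP)(X_{h}\in P\text{ for some }h).
\end{equation*}
These functions are monotone and subadditive in $P$. If $Q\subset (M,M']$, then
(\ref{exit}) gives, for every $r$,
\begin{equation*}
m_{Q}(u)^{2}\leq \sum_{h\subset [1,r]}\lambda _{h}(M,M']+\sum_{l>r}2^{l-1}\delta _{l}.
\end{equation*}
A pointwise limit of measures is a measure, so (b) follows by choosing first $r$
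and then $M$.

We now construct $P(I,f)$, using the functions $X_{h}$ associated with
$\nu =(f(n)^{2})_{n}$. Fix, once and for all, integers $0=r_{1}<r_{2}<\dots $ such
that $l_{s}=r_{s+1}-r_{s}$ satisfies $2^{r_{s}-l_{s}}\leq 2^{-s-2}\delta $. An
interval $I'$ with left end $s$ and more than one point is divided into children
as follows. Let $\Lambda =\sum_{h\subset [1,r_{s+1}]}\lambda _{h}$, and let $a_{t}$
be the least of the numbers $a_{t}$ of Lemma \ref{jump} belonging to
$\delta _{r}$, $r_{s}<r\leq r_{s+1}$. The first child is $\{s\}$. Cut the rest of
$I'$ greedily, from left to right, into cells which are singletons or have
$\Lambda $-mass less than $a_{1}$. Cut each cell, with left end $t$, greedily into
children which are singletons or have $\Lambda $-mass less than $a_{t}$. In a
greedy cutting the mass of two consecutive pieces reaches the threshold. Hence the
number of cells is bounded in terms of $s$, and the number of children in a cell
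is bounded in terms of $s$ and $t$. Starting from $I$ and iterating, we get a
finite tree of intervals in which the non-singletons have distinct left ends.

Call a point of the measure space exceptional if, for some $s$, some
$r\in (r_{s},r_{s+1}]$ and some $h\subset [1,r)$, either
$X_{h}\in S_{r}^{\lambda _{h}}$ or $X_{h}\geq s>X_{h\cup \{r\}}$. The exceptional
points have measure at most $\delta $.

For each $I'$ as above in the tree, mark its non-singleton children by new
independent fair coins. Call a non-exceptional point trapped in $I'$ if, for some
$h\subset [1,r_{s}]$, all the positions
\begin{equation}
X_{h\cup (r_{s},r_{s}+l]},\qquad 0\leq l\leq l_{s},  \label{route}
\end{equation}
lie in marked children of $I'$. By Lemma \ref{jump}(ii), each of these jumps
leaves the non-singleton child from which it starts, so the children visited are
distinct. The expected measure of the trapped points is therefore at most
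$2^{r_{s}-l_{s}}$. If their measure exceeds $2^{-s}\delta $, which has probability
at most $1/4$, erase all marks on the children of $I'$. After this, each
non-singleton child is marked with probability at least $1/4$, independently for
different parents. Let $P=P(I,f)$ be the set of points of $I$ which lie in no
marked interval.

Outside a set of measure $2\delta $, a point is neither exceptional nor trapped
anywhere. Suppose that such a point has $X_{h}\in I'$ with $h\subset [1,r_{s}]$.
Then the positions (\ref{route}) stay in $I'$ and one of them lies in an unmarked
child. This child is a singleton or has left end greater than $s$, so we can
repeat the argument. Starting from $I$, we reach $X_{h}\in P$ for some $h$.

Now let $\rho =(u(n)^{2})_{n}$ and
$\alpha _{n}=\PP(X_{h}^{\rho }(n)\notin P\text{ for all }h)$. By (\ref{agree}),
$\sum \alpha _{n}\min (\rho _{n},\nu _{n})\leq 3\delta $, while
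$\sum \max (\rho _{n},\nu _{n})\leq 2$. The Cauchy--Schwarz inequality gives
\begin{equation*}
|\ip{u}{f}|\leq \sum (1-\alpha _{n})\sqrt{\rho _{n}\nu _{n}}
+\sum \alpha _{n}\sqrt{\rho _{n}\nu _{n}}\leq \Vert f\Vert m_{P}(u)+\sqrt{6\delta },
\end{equation*}
which is (a).

In (c) we may assume that, along $\cV$, the left end of $I_{j}$ is constant and
the right end tends to infinity, the other cases being trivial. By the bounds on
the numbers of cells and children, $I_{j}$ has a child with the same two
properties. Repeating this $q$ times we get a chain of descendants, the last of
which has constant left end $M$. With probability at least $1-(3/4)^{q}$ one of
them is marked. This proves (c).
\end{proof}

\begin{theorem}
\label{approx}Let $(Y,d)$ be a metric space, $H$ a separable Hilbert space,
$u:Y\rightarrow B_{H}$ a mapping, $G\subset B_{H}$ and $0<\e<1$. Suppose that
\begin{equation*}
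|\ip{u(y)-u(z)}{g}|\leq d(y,z)+\e,\qquad y,z\in Y,\ g\in G.
\end{equation*}
Then there is a nonexpansive mapping
$\Phi =(\Phi _{g})_{g\in G}:Y\rightarrow \ell _{\infty }(G)$ such that
$|\Phi _{g}(y)-\ip{u(y)}{g}|\leq 7\e$ for all $y$ and $g$, and the difference
quotients $(\Phi (y)-\Phi (z))/d(y,z)$, $y\neq z$, form an r.w.c.\ set.
\end{theorem}

\begin{proof}
Let $H=\ell _{2}$. Moving each $g$ by at most $\e$, we may assume that it is
finitely supported and $g(n)\in 2^{-n}\e\mathbb{Z}$. The hypothesis then holds
with $3\e$ in place of $\e$, and we have to approximate within $6\e$. Put
$r=\lfloor \e^{-2}\rfloor +1$ and $\gamma =\e/(4r+1)$, apply Lemma \ref{select},
and write $m_{P}(y)$ for $m_{P}(u(y))$.

Fix $g$. Let $b_{0}=0$ and let $b_{N}$ be the least integer such that
$\Vert g1_{(b_{N-1},b_{N}]}\Vert >\e$. If there is none, let $b_{N}$ be the least
integer beyond $b_{N-1}$ and beyond the support of $g$. For $1\leq N\leq r$ put
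\begin{equation*}
I_{N}=(b_{N-1},b_{N}),\qquad f_{N}=g1_{I_{N}},\qquad
\varphi _{N}(y)=\ip{u(y)}{g1_{[1,b_{N-1}]}}.
\end{equation*}
Then $\Vert f_{N}\Vert \leq \e$ and $\ip{u}{g}=\varphi _{r}+\ip{u}{f_{r}}$. For a
finite set $P\subset \N$ define the nonexpansive functions
\begin{align*}
\varphi _{N,P}^{+}(y)& =\inf_{z}\,[\varphi _{N}(z)+\e m_{P}(z)+d(y,z)], &
\psi _{N,P}^{+}& =\max_{P'}\,[\varphi _{N,P'}^{+}+2^{-|P'|}\gamma ], \\
\varphi _{N,P}^{-}(y)& =\sup_{z}\,[\varphi _{N}(z)-\e m_{P}(z)-d(y,z)], &
\psi _{N,P}^{-}& =\min_{P'}\,[\varphi _{N,P'}^{-}-2^{-|P'|}\gamma ],
\end{align*}
where $P'$ runs over the initial segments of $P$, including $\emptyset $ and $P$.
Let $P_{N}=P(I_{N},f_{N})$ be independent. The real interval
\begin{equation*}
\Delta _{N}(y)=\big[\psi _{N,P_{N}}^{+}(y)-4N\gamma ,\
\psi _{N,P_{N}}^{-}(y)+2\e+4N\gamma \big]
\end{equation*}
contains $\varphi _{N}(y)+\e$. Let $\Psi _{0}=0$, let $\Psi _{N}(y)$ be the point
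of $\Delta _{N}(y)$ nearest to $\Psi _{N-1}(y)$, and put
$\Phi _{g}=\mathbb{E}\Psi _{r}$. A median of three nonexpansive functions is
nonexpansive, hence so is $\Phi _{g}$. By Lemma \ref{select}(a) and the hypothesis,
\begin{equation*}
\varphi _{r,P_{r}}^{+}\geq \ip{u}{g}-3\e-\gamma ,\qquad
\varphi _{r,P_{r}}^{-}\leq \ip{u}{g}+3\e+\gamma .
\end{equation*}
Thus $|\Phi _{g}-\ip{u}{g}|\leq 6\e$.

To verify (W1), fix a sequence $(g_{j})$ and $\cV$. If $b_{r}(g_{j})$ is bounded
along $\cV$, then $g_{j}$ is constant along $\cV$ and there is nothing to prove.
Otherwise let $N$ be the first index with $b_{N}(g_{j})\rightarrow \infty $. We may
assume that $b_{1},\dots ,b_{N-1}$ and $g_{j}1_{[1,b_{N-1}]}$ do not depend on $j$.
For a finite set $F$, let $\Psi ^{F}$ be the function $\Psi _{N}$ computed with
$F$ in place of $P_{N}$. Then $\Theta _{F}=\mathbb{E}\Psi ^{F}$ does not depend on
$j$.

We claim that for all $(y_{i})$, $\cU$ and $F$ there is $M$ with the following
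property: if $b_{N}(g_{j})>M$ and $P_{N}\cap [1,M]=F$, then
$\Psi _{r}(y_{i})=\Psi ^{F}(y_{i})$ for almost all $i$.

Indeed, let $\eta =2^{-|F|-2}\gamma $. Let $z_{i}^{\pm }$ attain, within $\eta $,
the extrema defining $\varphi _{N,F}^{\pm }(y_{i})$. By Lemma \ref{select}(b) there
is $M$ such that $F\subset [1,M]$ and, for each finite $Q\subset (M,\infty )$,
\begin{equation*}
m_{Q}(z_{i}^{\pm })<\eta \quad \text{and}\quad
\Vert u(z_{i}^{\pm })1_{Q}\Vert <\eta \quad \text{for almost all }i.
\end{equation*}
We use this with $Q=(M,b_{r}(g_{j})]$. If $P'$ is an initial segment of $P_{N}$
longer than $F$, then testing with $z_{i}^{+}$ gives
\begin{equation*}
\varphi _{N,P'}^{+}(y_{i})+2^{-|P'|}\gamma
\leq \varphi _{N,F}^{+}(y_{i})+2\eta +2^{-|F|-1}\gamma
=\varphi _{N,F}^{+}(y_{i})+2^{-|F|}\gamma .
\end{equation*}
Hence $\psi _{N,P_{N}}^{+}(y_{i})=\psi _{N,F}^{+}(y_{i})$. If $N<N'\leq r$, then by
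Lemma \ref{select}(a),
$\varphi _{N'}\leq \varphi _{N}+\e m_{F}+\gamma +2\eta $ at the point $z_{i}^{+}$,
and so
\begin{equation*}
\psi _{N',P_{N'}}^{+}(y_{i})\leq \varphi _{N,F}^{+}(y_{i})+4\eta +2\gamma
\leq \psi _{N,F}^{+}(y_{i})+3\gamma .
\end{equation*}
The symmetric statements hold for $\psi ^{-}$. It follows that
$\Psi _{N}(y_{i})=\Psi ^{F}(y_{i})$ and
$\Delta _{N}(y_{i})\subset \Delta _{N'}(y_{i})$ for $N'>N$, which proves the claim.

The distributions of $P_{N}=P_{N}(g_{j})$ converge weakly along $\cV$ to a
probability measure $p$ on $\{0,1\}^{\N}$. By Lemma \ref{select}(c), $p$ is
carried by the finite sets. Let $y_{i}\neq y_{i}'$ and write
$s_{i}(\Theta )=(\Theta (y_{i})-\Theta (y_{i}'))/d(y_{i},y_{i}')$. Apply the claim
to $(y_{i})$, to $(y_{i}')$ and to finitely many sets $F$ which carry most of $p$.
Since all the quotients are bounded by $1$, we get
\begin{equation*}
\lim_{j\rightarrow \cV}\lim_{i\rightarrow \cU}s_{i}(\Phi _{g_{j}})
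=\sum_{F}p(F)\lim_{i\rightarrow \cU}s_{i}(\Theta _{F}).
\end{equation*}
For constant sequences of points the same formula says that
$\lim_{j\rightarrow \cV}s_{i}(\Phi _{g_{j}})=\sum_{F}p(F)s_{i}(\Theta _{F})$ for
each $i$. This series converges uniformly in $i$, so the two iterated limits are
equal.
\end{proof}

\section{A nonexpansive mapping}

Equip $\Omega =[-1,1]^{\N}$ with the product of the uniform probability measures,
and denote its coordinates by $\omega _{k}$. Let $\cG$ be the set of Borel
functions $g:\Omega \rightarrow [-1,1]$ depending on finitely many coordinates. It
is norming for $L_{1}(\Omega )$. Let $\cK_{k}$ be the set of Borel functions
$w:\Omega \rightarrow [-1,1]$ of mean zero which depend only on
$\omega _{k},\omega _{k+1},\dots $ and are nondecreasing for the coordinatewise
order. Put
\begin{equation*}
A_{k}:\cK_{k+1}\rightarrow \cK_{k},\qquad A_{k}w=\operatorname{sign}(w+\omega _{k}).
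\end{equation*}
This is the operation underlying Alspach's example. It is an isometry for the
$L_{1}$-norm, it fixes (almost everywhere) the functions of modulus $1$, and the
mean of $A_{k}w$ over $\omega _{k}$ is $w$.

Let $\e_{k}=1000^{-k}$, $n_{k}=2/\e_{k}$ and $N_{k}=3^{n_{k}+1}k$. A
\emph{$k$-array} is a family of numbers $Y(g,V),Y^{+}(g,V)$, indexed by finite sets
$V\subset \cG$ and $g\in V$, of the form
\begin{equation}
Y(g,V)=\sum_{i}t_{i}(V)\phi _{i}(g),\qquad
Y^{+}(g,V)=\sum_{i}t_{i}(V)|\phi _{i}(g)|.  \label{array}
\end{equation}
Here $i$ runs over a countable set, the weights $t_{i}(V)\geq 0$ are nondecreasing
in $V$, $\sum_{i}t_{i}(V)\leq 1$, and each $\phi _{i}:\cG\rightarrow [-1,1]$
satisfies $|\phi _{i}(g)-\ip{u_{i}}{g}|\leq \e_{k}$ for some $u_{i}\in \cK_{k}$ and
all $g$. The array is \emph{simple, with function $u_{1}$,} if there is only one
term and $t_{1}\equiv 1$.

Let $Z_{k}$ be the space, with the supremum norm, of all bounded families indexed
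in this way by the sets $V$ with $|V|\leq N_{k}$. Let $\cA_{k}\subset Z_{k}$ be the
set of restrictions of $k$-arrays. Enumerating each $V$ and padding with zeros, we
may regard an element of $Z_{k}$ as $2N_{k}$ bounded functions of $V$, so that
(W1) applies. Let $Z$ be the $c_{0}$-sum of the spaces $Z_{k}$. We call $y_{k}$ the
$k$-th \emph{level} of $y\in Z$.

\begin{lemma}
\label{decode}To each $Y\in \cA_{k}$ one can assign $w(Y)\in \cK_{k}$ and sets
$V^{1},\dots ,V^{n_{k}}$ of cardinality at most $N_{k}/3$ so that
\begin{equation}
\Big|\ip{w(Y)}{g}-\frac{1}{n_{k}}\sum_{l}Y(g,V^{l}\cup U)\Big|\leq 2\e_{k}
\quad \text{whenever }g\in U,\ |U|\leq k,  \label{dec}
\end{equation}
and $\Vert w(Y)-w(Y')\Vert _{1}\leq \Vert Y-Y'\Vert +4\e_{k}$.
\end{lemma}

\begin{proof}
Fix a representation (\ref{array}) and let
$\mu _{l}=\sup \{\sum_{i}t_{i}(V):|V|\leq 3^{l}k\}$. Choose $V^{l}$ attaining
$\mu _{l}$ within $1/n_{k}$, and put $w^{l}=\sum_{i}t_{i}(V^{l})u_{i}$. If
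$g\in V$, $V\supset V^{l}$ and $|V|\leq 3^{l+1}k$, the monotonicity of the weights
gives
\begin{equation*}
|Y(g,V)-\ip{w^{l}}{g}|\leq \e_{k}+\mu _{l+1}-\mu _{l}+1/n_{k}.
\end{equation*}
The average of the right-hand side over $l\leq n_{k}$ is at most $2\e_{k}$. Let
$w(Y)$ be the average of the $w^{l}$. Taking $V=V^{l}\cup U$ proves (\ref{dec}).
Taking $V=V^{l}(Y)\cup V^{l}(Y')\cup \{g\}$ for both $Y$ and $Y'$ proves the second
assertion.
\end{proof}

By (\ref{dec}) and the properties of $A_{k-1}$, if $k\geq 2$, $u\in \cK_{k}$ and
$|u|=1$, then
\begin{equation}
\sup_{g,V}|Y(g,V)-\ip{u}{g}|\leq \alpha \quad \Longrightarrow \quad
\Vert A_{k-1}w(Y)-u\Vert _{1}\leq \alpha +2\e_{k}.  \label{near}
\end{equation}

Apply Theorem \ref{approx} to the metric space $\cA_{k+1}$, the mapping
$A_{k}\circ w$ into $L_{2}(\Omega )$, the set $\cG$ and $\e=4\e_{k+1}$. Denote the
resulting mapping by $\Phi ^{k}$. Let $\beta _{k}:\R\rightarrow [-1,1]$ be an odd,
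nondecreasing, nonexpansive $C^{1}$ function which vanishes on
$[-\e_{k}/4,\e_{k}/4]$ and satisfies $|\beta _{k}(t)-t|\leq \e_{k}/2$ for
$|t|\leq 1$. Then $\phi (g)=\beta _{k}(\Phi _{g}^{k}(Y))$ defines a simple
$k$-array with function $A_{k}w(Y)$. We denote it, and its restriction, by
$F_{k}Y$. The mapping $F_{k}:\cA_{k+1}\rightarrow \cA_{k}$ is nonexpansive. Since
$\cA_{k+1}$ is bounded, the range of $\Phi ^{k}$ is r.w.c. As $\beta _{k}$ and
$|\beta _{k}|$ are of class $C^{1}$, it follows from (W1) that the range of $F_{k}$
and the set $W_{k}$ of its difference quotients are r.w.c.

For a sequence $y=(y_{k})$ with $y_{k}\in \cA_{k}$, put $R_{0}y=y$ and
\begin{equation*}
R_{n}y=(F_{1}\cdots F_{n}y_{n+1},\ \dots ,\ F_{n-1}F_{n}y_{n+1},\ F_{n}y_{n+1},\
y_{n+1},\ y_{n+2},\dots ).
\end{equation*}

We also need an operation which erases small entries. Let
$\chi :\R\rightarrow [0,1]$ be smooth and nonincreasing, with $\chi =1$ on
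$(-\infty ,1]$, $\chi =0$ on $[2,\infty )$ and $|\chi '|\leq 2$. Let $p=p_{k}$ be an
even integer with $N_{k}^{1/p}\leq 2$. For $0\leq \theta \leq 1/4$, let
$H_{\theta }$ multiply the entries $Y(g,V),Y^{+}(g,V)$ of a $k$-array by
\begin{equation*}
(1-\theta ^{4})\,\chi (-\theta ^{5}\log c(V)),\qquad \text{where }
c(V)=\Big(e^{-kp}+\sum_{g\in V}Y^{+}(g,V)^{p}\Big)^{1/p}.
\end{equation*}
Since $c(V)$ is nondecreasing in $V$, the result is a $k$-array. On $\cA_{k}$ the
operation acts for each $V$ by the same smooth function of $\theta $ and the
entries at $V$. These entries have modulus at most $c(V)$, and $c(V)$ is a
$2$-Lipschitz function of them. The factor $\chi $ differs from $1$ only if
$c(V)<\exp (-\theta ^{-5})$. Hence
\begin{equation}
\begin{gathered}
\Vert \partial _{Y}H_{\theta }\Vert \leq (1-\theta ^{4})(1+4\theta ^{5})\leq 1, \\
\Vert H_{\theta }Y-Y\Vert \leq 2\theta ^{4},\qquad
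\Vert \partial _{\theta }H_{\theta }Y\Vert \leq 5\theta ^{3}.
\end{gathered}
\label{H}
\end{equation}
Moreover,
\begin{equation}
H_{\theta }Y=(1-\theta ^{4})Y\quad \text{if }k\theta ^{5}\leq 1.  \label{low}
\end{equation}
We let $H_{\theta }$ act on sequences level by level. Put
\begin{equation*}
B_{M}=\sup_{0<\theta \leq 1/4}2\theta ^{-4}\min \{\exp (-\theta ^{-5}),M^{-1/2}\},
\end{equation*}
and note that $B_{M}\rightarrow 0$. A sequence $(Y_{k})$ of $k$-arrays is
\emph{admissible} if its restriction belongs to $Z$ and
\begin{equation}
\frac{1}{M}\sum_{j=1}^{m}|Y_{k_{j}}(g_{j},V_{j})-Y_{k_{0}}(g_{j},V_{0})|
\leq B_{M}+4\e_{k_{0}}  \label{adm}
\end{equation}
whenever $m\leq M\leq k_{0}\leq k_{1}<\dots <k_{m+1}$ and each
$g_{j}\in V_{j}\cap V_{0}$ has mean zero and depends only on the $\omega _{l}$ with
$k_{j}\leq l<k_{j+1}$. Such functions $g_{j}$ are orthogonal, so Bessel's
inequality shows that every $k_{0}$-array satisfies
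\begin{equation}
\frac{1}{M}\sum_{j=1}^{m}|Y_{k_{0}}(g_{j},V_{0})|\leq M^{-1/2}+\e_{k_{0}}
\leq 2M^{-1/2}.  \label{bessel}
\end{equation}
Let $\cA\subset B_{Z}$ be the set of restrictions of admissible sequences. It
contains $0$ and is closed under countable convex combinations.

\begin{lemma}
\label{inv}The mappings $H_{\theta }$ and $R_{n}$ are nonexpansive self-mappings
of $\cA$. Every pointwise limit of elements of $\cA$ belongs to $Z$.
\end{lemma}

\begin{proof}
For the first assertion we only have to check (\ref{adm}). By (\ref{bessel}), the
factors $\chi $ increase its left-hand side by at most
$2\min \{\exp (-\theta ^{-5}),M^{-1/2}\}\leq \theta ^{4}B_{M}$. The factor
$1-\theta ^{4}$ compensates for this.

Let $(Y_{k}')$ be obtained from $(Y_{k})$ by $R_{n}$. We may assume that
$k_{0}\leq n$. Put $u=A_{n}w(Y_{n+1})$. By (\ref{near}), for $k_{0}\leq k\leq n$,
\begin{equation*}
|Y_{k}'(g,V)-\ip{u}{g}|\leq \e_{k}+3\sum_{l>k}\e_{l}\leq \tfrac{3}{2}\e_{k_{0}}.
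\end{equation*}
So the terms of (\ref{adm}) with $k_{j}\leq n$ are at most $3\e_{k_{0}}$. If
$k_{j}>n$, then $\ip{u}{g_{j}}=\ip{w(Y_{n+1})}{g_{j}}$. By (\ref{dec}),
$Y_{k_{0}}'(g_{j},V_{0})$ is then within $3\e_{k_{0}}$ of the average over $l$ of
$Y_{n+1}(g_{j},V^{l}\cup U)$, where $U=\{g_{1},\dots ,g_{m}\}$. Apply (\ref{adm})
for $(Y_{k})$ to these indices $j$, with $n+1$ in place of $k_{0}$. This bounds the
new left-hand side by $B_{M}+4\e_{n+1}+3\e_{k_{0}}\leq B_{M}+4\e_{k_{0}}$.

Suppose that a pointwise limit does not belong to $Z$. Since $|Y|\leq Y^{+}$, there
is $\alpha >0$ with the following property. For every $M$ there are
$M\leq k_{1}<\dots <k_{M+1}$, functions $v_{j}\in V_{j}$ depending only on the
$\omega _{l}$ with $l<k_{j+1}$, and an admissible sequence such that
$Y_{k_{j}}^{+}(v_{j},V_{j})>\alpha $ for all $j\leq M$. Take $M$ with
$\e_{M}\leq \alpha /2$.

Fix $j$ and represent $Y_{k_{j}}$ as in (\ref{array}). Let $\bar{u}_{i}$ be the
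conditional expectation of $u_{i}$ given $(\omega _{l})_{l<k_{j+1}}$, and put
$g_{j}=\sum_{i}t_{i}(V_{j})\bar{u}_{i}$. The $\bar{u}_{i}$ are nondecreasing and
have mean zero. By Harris' inequality \cite{Ha} (nondecreasing functions of
independent variables are nonnegatively correlated),
$\ip{\bar{u}_{i}}{\bar{u}_{i'}}\geq 0$ for all $i,i'$. Hence, with suitable signs,
\begin{equation*}
\Vert g_{j}\Vert _{2}\geq \Big\Vert \sum_{i}\pm t_{i}(V_{j})\bar{u}_{i}\Big\Vert _{2}
\geq \sum_{i}t_{i}(V_{j})|\ip{u_{i}}{v_{j}}|\geq \alpha /2.
\end{equation*}
Since $\ip{u_{i}}{g_{j}}\geq 0$ and the weights are monotone,
$Y_{k_{j}}(g_{j},V_{j}\cup \{g_{j}\})\geq \alpha ^{2}/4-\e_{M}$. Now (\ref{adm})
and (\ref{bessel}), with $k_{0}=k_{1}$, give
$\alpha ^{2}/4\leq B_{M}+5\e_{M}+2M^{-1/2}$. This is false for large $M$.
\end{proof}

Choose $c_{n}>0$ with $\sum_{n\geq 0}c_{n}=1$ and $c_{0}\geq 3/4$ so that the tails
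$q_{k}=\sum_{n\geq k}c_{n}$ satisfy $2q_{k+1}\leq \e_{k}c_{k}$ for $k\geq 1$. Define
\begin{equation*}
R=\sum_{n\geq 0}c_{n}R_{n}:\cA\rightarrow \cA,\qquad
\theta (y)=\frac{\Vert y-Ry\Vert }{1000}.
\end{equation*}
Then $R$ is nonexpansive. The function $\theta $ is bounded by $1/500$ and is
$1/500$-Lipschitz, and $c_{0}\geq 3/4$ implies
\begin{equation}
\theta (y)/2\leq \theta (Ry)\leq \theta (y).  \label{half}
\end{equation}
By the theorem of Edelstein and O'Brien \cite{EdOB}, a proper convex combination
of the identity and a nonexpansive self-mapping of a bounded convex set is
uniformly asymptotically regular. Thus
\begin{equation*}
\theta _{n}:=\sup_{y\in \cA}\theta (R^{n}y)\longrightarrow 0.
\end{equation*}

\begin{lemma}
\label{deep}Let $y^{i}\in \cA$ and $\lim_{i\rightarrow \cU}\theta (y^{i})=0$. Then
$(y^{i})$ does not converge in $Z$ along $\cU$; in particular, $\theta >0$ on
$\cA$. For all $n\geq k$ and $V$, the entries of $(R_{n}y^{i})_{k}$ at $V$ vanish
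for almost all $i$.
\end{lemma}

\begin{proof}
We omit the index $i$. Since
$(y-Ry)_{k}=\sum_{n\geq k}c_{n}(y_{k}-(R_{n}y)_{k})$, we have
$\Vert y_{k}-F_{k}y_{k+1}\Vert \leq \e_{k}+o(1)$. So the functions
$u_{k}=A_{k}w(y_{k+1})$ satisfy
\begin{equation*}
\sup_{g,V}|y_{k}(g,V)-\ip{u_{k}}{g}|\leq 2\e_{k}+o(1).
\end{equation*}
Hence $\Vert y_{k}\Vert \geq 1-2\e_{k}-o(1)$ for each $k$, which excludes
convergence in $Z$.

By (\ref{near}), $\Vert u_{l-1}-u_{l}\Vert _{1}\leq 4\e_{l}+o(1)$. Likewise, the
functions $u_{l}'$ of the simple arrays $(R_{n}y)_{l}$, $l\leq n$, satisfy
$u_{n}'=u_{n}$ and $\Vert u_{l-1}'-u_{l}'\Vert _{1}\leq 3\e_{l}$. For a fixed
$g\in \cG$ we have $\ip{u_{l}}{g}=0$ if $l$ is large. Therefore
$|\ip{u_{k}'}{g}|\leq 5\e_{k+1}$ for almost all $i$. The corresponding value of
$\Phi _{g}^{k}$ has modulus at most $33\e_{k+1}<\e_{k}/4$, and $\beta _{k}$
vanishes there.
\end{proof}

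Finally, we pass to a smaller set. Fix $k$ and let $K'$ be the set of countable
convex combinations of $\{0\}\cup F_{k}(\cA_{k+1})$. Put
\begin{equation*}
K^{0}=\{0\},\qquad
K^{r+1}=(1-q_{k})\conv\bigcup_{\theta }H_{\theta }K^{r}+q_{k}K',\qquad
K_{k}=\bigcup_{r}K^{r}.
\end{equation*}
The sets $K^{r}$ increase and are r.w.c.\ by (W1) and (W2). Since $H_{\theta }$ is
nonexpansive, $K_{k}$ lies within distance $(1-q_{k})^{r}$ of $K^{r}$. So $K_{k}$
is convex and r.w.c. Let
\begin{equation*}
\cY=\{y\in \cA:y_{k}\in K_{k}\text{ for all }k\},\qquad
\cY'=\conv\bigcup_{\theta }H_{\theta }\cY.
\end{equation*}
Then $0\in \cY\subset \cY'\subset \cA$ and $R\cY'\subset \cY$.

\section{Main result}

In this section $c$ denotes absolute constants and $j$ runs over the integers
$j\geq 5$. Let $(\rho _{j})$ be a $C^{1}$ partition of unity on $(0,1/500]$ such
that $\rho _{j}$ vanishes outside $[2^{-j-1},2^{-j+1}]$ and
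$|\rho _{j}'|\leq c2^{j}$. Put $\sigma _{j}=\sum_{|l-j|\leq 1}\rho _{l}$.

Let $E$ be the Banach space of all $x=(a,(h_{j}),(b_{j}))$, where $a,h_{j}\in Z$,
$b_{j}\in \R\oplus _{\infty }Z$, the series $\sum h_{j}$ converges
unconditionally, and
\begin{equation}
\Vert x\Vert _{E}=\sup_{0\leq \zeta _{j}\leq 1}\Big\Vert a+\sum_{j}\zeta _{j}h_{j}\Big\Vert
+\sum_{j}4^{-j}\Vert b_{j}\Vert <\infty .  \label{norm}
\end{equation}
We write $a(x),h_{j}(x),b_{j}(x)$ for the components of $x$. For $y\in \cY$ and
$0<\theta \leq 1/500$ put
\begin{equation*}
\Gamma (y,\theta )=\Big(H_{\theta }y,\ \big(\rho _{j}(\theta )(y-H_{\theta }y)\big)_{j},\
\big(\sigma _{j}(\theta )(1,H_{\theta }y)\big)_{j}\Big),
\end{equation*}
and let $Jy=\Gamma (y,\theta (y))$ and $C_{0}=\conv J\cY$. Thus the erased part of
$y$ is kept in the components $h_{j}$ with $2^{-j}$ comparable to $\theta (y)$. The
components $b_{j}$ decide whether it is restored. Namely, let
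\begin{gather*}
M_{j}=\{(1,H_{\theta (y)}y):y\in \cY,\ \rho _{j}(\theta (y))\neq 0\}, \\
\zeta _{j}(x)=\max \{0,1-2^{j}\dist(b_{j}(x),M_{j})\}
\end{gather*}
(with $\zeta _{j}=0$ if $M_{j}$ is empty), and for $x\in C_{0}$ put
\begin{equation*}
Dx=a(x)+\sum_{j}\zeta _{j}(x)h_{j}(x).
\end{equation*}
Then $DJy=y$. If $x=\sum t_{i}Jy_{i}$ is a convex combination, then
$Dx=\sum t_{i}z_{i}$, where $z_{i}$ lies on the segment from
$H_{\theta (y_{i})}y_{i}$ to $y_{i}$. Hence $DC_{0}\subset \cY'$, and we can define
\begin{equation*}
T=JRD:C_{0}\rightarrow C_{0},\qquad \text{so that}\quad T^{n}=JR^{n}D.
\end{equation*}
Observe that
\begin{equation}
\zeta _{j}(x)>0\quad \Longrightarrow \quad 2^{-j-2}\leq \theta (Dx)\leq 2^{-j+2}.
\label{class}
\end{equation}
Indeed, in this case $b_{j}(x)=(m,b)$ is within $2^{-j}$ of some
$(1,H_{\theta (y)}y)$ with $\rho _{j}(\theta (y))\neq 0$. Since
$m=\sum t_{i}\sigma _{j}(\theta (y_{i}))$, (\ref{H}) gives
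$\Vert Dx-b\Vert \leq 1-m+2(2^{-j+2})^{4}\leq 2^{-j+1}$. Thus
$\Vert Dx-y\Vert \leq 2^{-j+2}$, and (\ref{class}) follows because $\theta $ is
$1/500$-Lipschitz.

We next represent the differences of $D$, $R$ and $J$ by linear operators. For
$x,x'\in C_{0}$ choose functionals $\ell _{j}$ of norm at most $2^{j}$ with
$\ell _{j}(b_{j}(x-x'))=\zeta _{j}(x)-\zeta _{j}(x')$, taking $\ell _{j}=0$ if
$\zeta _{j}(x)=\zeta _{j}(x')$. Define $\widehat{D}:E\rightarrow Z$ by
\begin{equation}
\widehat{D}\xi =a(\xi )+\sum_{j}\zeta _{j}(x)h_{j}(\xi )
+\sum_{j}\ell _{j}(b_{j}(\xi ))\,h_{j}(x').  \label{Dhat}
\end{equation}
By (\ref{class}), each sum has at most ten nonzero terms. We have
$\widehat{D}(x-x')=Dx-Dx'$. Since
$2^{j}\Vert h_{j}(x')\Vert \leq 2^{5-3j}\leq 4^{-j}$, we get
$\Vert \widehat{D}\Vert \leq 1$. In particular, $D$ is nonexpansive.

For $y,y'\in \cA$ choose a norm-one functional $\ell $ with
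$\ell (y-y')=\Vert y-y'\Vert $, and define $\widehat{R}:Z\rightarrow Z$ by
\begin{equation}
(\widehat{R}z)_{k}=(1-q_{k})z_{k}
+\ell (z)\sum_{m\geq k}c_{m}\frac{(R_{m}y)_{k}-(R_{m}y')_{k}}{\Vert y-y'\Vert },
\label{Rhat}
\end{equation}
omitting the second term if $y=y'$. Then $\widehat{R}(y-y')=Ry-Ry'$ and
$\Vert \widehat{R}\Vert \leq 1$. The quotients in (\ref{Rhat}) belong to
$[0,1]\cdot W_{k}$.

For $y,y'\in \cY$ let $(y(s),\theta (s))$, $0\leq s\leq 1$, be the segment from
$(y',\theta (y'))$ to $(y,\theta (y))$. Choose a functional $\ell $ of norm at most
$1$ with $\ell (y-y')=\theta (y)-\theta (y')$, and define
$\widehat{J}:Z\rightarrow E$, entry by entry, by
\begin{equation*}
\widehat{J}z=\int_{0}^{1}\big[\partial _{y}\Gamma (y(s),\theta (s))z
+\ell (z)\,\partial _{\theta }\Gamma (y(s),\theta (s))\big]\,ds.
\end{equation*}
Then $\widehat{J}(y-y')=Jy-Jy'$. For fixed $\zeta _{j}\in [0,1]$, the components of
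$\Gamma (y,\theta )$ satisfy
\begin{equation}
a+\sum_{j}\zeta _{j}h_{j}=(1-\kappa (\theta ))H_{\theta }y+\kappa (\theta )y,
\qquad \kappa =\sum_{j}\zeta _{j}\rho _{j},  \label{kappa}
\end{equation}
where $0\leq \kappa \leq 1$ and $|\kappa '|\leq c/\theta $. The components $b_{j}$
occur only with $2^{-j}$ comparable to $\theta $, and their derivatives have norm
at most $c2^{j}$. Together with (\ref{H}) this gives
$\Vert \widehat{J}\Vert \leq 1+c\max_{s}\theta (s)$.

Call a pair $x,x'\in C_{0}$ \emph{$n$-close} if
$\Vert x-x'\Vert _{E}\leq \theta (R^{n}Dx)$. For $n\geq 1$ and such a pair form
\begin{equation*}
L=\widehat{J}\,\widehat{R}_{n-1}\cdots \widehat{R}_{0}\,\widehat{D}:E\rightarrow E.
\end{equation*}
Here $\widehat{D}$ corresponds to $x,x'$, the operator $\widehat{R}_{t}$ is
$\widehat{R}$ for the pair $R^{t}Dx,R^{t}Dx'$, and $\widehat{J}$ corresponds to
$R^{n}Dx,R^{n}Dx'$. Let $\cL_{n}$ be the set of these operators, each taken
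together with its defining data, and put $\theta (L)=\theta (R^{n}Dx)\leq \theta _{n}$.
On the segment defining $\widehat{J}$ we have
$\theta (L)/2\leq \theta (s)\leq 2\theta (L)$. Hence
\begin{equation}
T^{n}x-T^{n}x'=L(x-x'),\qquad \Vert L\Vert \leq 1+c\theta _{n}.  \label{L}
\end{equation}
With this value of $c$, put
\begin{equation*}
k_{n}=(1+c\theta _{n})\Big(1+\frac{1}{\log (1/\theta _{n})}\Big).
\end{equation*}
Then $k_{n}\rightarrow 1$. Let $\cS$ be the smallest subset of $E$ which contains
$J\cY$ and is invariant under all the operators $L/k_{n}$, where $n\geq 1$ and
$L\in \cL_{n}$. This set is bounded.

\begin{lemma}
\label{null}Let $L^{i}\in \cL_{n^{i}}$, $\lim_{i\rightarrow \cU}\theta (L^{i})=0$,
and let $(\xi ^{i})$ be bounded in $E$. Then, along $\cU$ and for every $k$,
\begin{equation*}
\sum_{j}\Vert h_{j}(L^{i}\xi ^{i})_{k}\Vert \rightarrow 0,\qquad
\sum_{j}4^{-j}\Vert b_{j}(L^{i}\xi ^{i})\Vert \rightarrow 0,
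\end{equation*}
and $a(L^{i}\xi ^{i})_{k}$ has the same pointwise limit as
$(1-q_{k})^{n^{i}}(\widehat{D}^{i}\xi ^{i})_{k}$.
\end{lemma}

\begin{proof}
We omit $i$ and write $L\xi =\widehat{J}z$. The second sum is $O(\theta (L))$. By
(\ref{low}), the first sum and $\Vert a(L\xi )_{k}-z_{k}\Vert $ are
$O(\theta (L)^{3})$. Furthermore,
\begin{equation*}
z_{k}=(1-q_{k})^{n}(\widehat{D}\xi )_{k}+\sum_{t=1}^{n}(1-q_{k})^{t-1}v_{t},
\end{equation*}
where $v_{t}$ is the second term of (\ref{Rhat}) produced by $\widehat{R}_{n-t}$.
The $v_{t}$ are uniformly bounded. By (\ref{half}), the value of $\theta $ at both
points defining $\widehat{R}_{n-t}$ is at most $2^{t+1}\theta (L)$. So Lemma
\ref{deep} shows that $v_{t}\rightarrow 0$ pointwise for each fixed $t$.
\end{proof}

\begin{lemma}
\label{level}For fixed $k$ and $j$, the $k$-th levels of $a(\xi )$, $h_{j}(\xi )$
and $b_{j}(\xi )$, $\xi \in \cS$, form an r.w.c.\ subset of $Z_{k}$.
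\end{lemma}

\begin{proof}
By (\ref{low}), $(Y-H_{\theta }Y)/\theta ^{3}$ extends continuously to $\theta =0$.
By (W1), the vectors
\begin{equation}
Y,\quad H_{\theta }Y,\quad \partial _{\theta }H_{\theta }Y,\quad
(Y-H_{\theta }Y)/\theta ^{3}\qquad (Y\in K_{k},\ 0<\theta \leq 1/4)  \label{list}
\end{equation}
form an r.w.c.\ set. This settles the case $\xi \in J\cY$. Let $\mathcal{B}$ be the
set of operators $\partial _{Y}H_{\theta }(Y)$ with $Y\in K_{k}$ and
$0\leq \theta \leq 1/4$. They have norm at most $1$ and include the identity. By
(W1), $\mathcal{B}A$ is r.w.c.\ whenever $A\subset Z_{k}$ is.

The other elements of $\cS$ are of the form $\widehat{J}z$, where
$z=k_{n}^{-1}\widehat{R}_{n-1}\cdots \widehat{R}_{0}\widehat{D}\xi '$ and
$\xi '\in \cS$. Let $\mathcal{Z}$ be the bounded set of the $k$-th levels of all
these $z$. If $\xi '=\widehat{J}z'$ is itself of this form, then (\ref{Dhat}),
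(\ref{Rhat}) and (\ref{kappa}) give
\begin{equation*}
z_{k}=\frac{(1-q_{k})^{n}}{k_{n}}\int_{0}^{1}\big[(1-\kappa )\,\partial _{Y}H\,z_{k}'
+\kappa z_{k}'\big]\,ds+v.
\end{equation*}
Here $v$ belongs to a fixed multiple $W$ of the closed absolutely convex hull of
$W_{k}$ and the vectors (\ref{list}). For the last sum in (\ref{Dhat}) this follows
from $|\ell _{j}(b_{j}(\xi '))|\leq 8^{j}\Vert \xi '\Vert _{E}$ and the fact that
$8^{j}\leq 8/\theta ^{3}$ where $\rho _{j}(\theta )\neq 0$. If $\xi '\in J\cY$, then
$z_{k}\in W$ after enlarging the multiple. Thus
$\mathcal{Z}\subset \mathcal{F}(\mathcal{Z})$, where
\begin{equation*}
\mathcal{F}(A)=W+(1-q_{k})\,\overline{\conv}(\{0\}\cup \mathcal{B}A).
\end{equation*}
The operation $\mathcal{F}$ is monotone, preserves r.w.c.\ sets, and contracts
Hausdorff distances by the factor $1-q_{k}$. So $\mathcal{Z}$ lies within distance
$O((1-q_{k})^{m})$ of the r.w.c.\ set $\mathcal{F}^{m}(\{0\})$, and is r.w.c.\ by
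(W2). The $k$-th level of a fixed component of $\widehat{J}z$ lies in a fixed
multiple of the closed absolutely convex hull of $W\cup \mathcal{BZ}$. This proves
the lemma.
\end{proof}

\begin{lemma}
\label{compact}The set $\cS$ is r.w.c.\ in $E$.
\end{lemma}

\begin{proof}
By Eberlein's theorem it suffices to show that every sequence $(\xi _{1}^{i})$ in
$\cS$ converges weakly along $\cU$. All limits below are taken along $\cU$, and we
omit $i$. Each term of the sequence is obtained from a point of $J\cY$ by finitely
many operators. Let $r\in \{0,1,\dots ,\infty \}$ be the limit of their number. For
finite $m\leq r$ we then have, for almost all $i$,
\begin{equation*}
\xi _{m}=L_{m}\xi _{m+1}/k_{n(m)},\qquad L_{m}\in \cL_{n(m)},\quad \xi _{m+1}\in \cS,
\end{equation*}
and $\xi _{r+1}\in J\cY$ if $r$ is finite. Put $\vartheta _{m}=\lim \theta (L_{m})$,
and let $x_{m},x_{m}'$ be the pair defining $L_{m}$.

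Call a bounded sequence in $Z$ (or in $\R\oplus _{\infty }Z$) \emph{good} if the
norms of the levels of its pointwise limit tend to zero. By Lemma \ref{inv},
sequences in $\cA$ are good. Hence so is each fixed component of a sequence in
$C_{0}$. We claim that all components of $\xi _{1}$ are good. Consider a finite
$m\leq r$.

\emph{Case 1: $\vartheta _{m}>0$.} Since $\theta _{n}\rightarrow 0$, the number
$n(m)$ is constant along $\cU$. The ends of the segment $y(s)$ defining
$\widehat{J}$ are good. So for all large $k$ and every $V$ we have
$c(V)<\exp (-2\theta (s)^{-5})$ at level $k$, on the whole segment and for almost
all $i$. There $H$ and its derivatives vanish. It follows that $a(\xi _{m})$ and
$b_{j}(\xi _{m})$ are good. It also follows that $h_{j}(\xi _{m})$ differs by a good
sequence from a bounded scalar multiple of
$\widehat{R}_{n(m)-1}\cdots \widehat{R}_{0}\widehat{D}\xi _{m+1}$. Now
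$q_{k}\rightarrow 0$, and by (\ref{class}) only boundedly many indices occur in
(\ref{Dhat}), all of them bounded along $\cU$. So the last vector differs by a good
sequence from
\begin{equation}
a(\xi _{m+1})+\sum_{l}\zeta _{l}(x_{m})h_{l}(\xi _{m+1}).  \label{pass}
\end{equation}

\emph{Case 2: $\vartheta _{m}=0$.} By Lemma \ref{null}, $h_{j}(\xi _{m})$ and
$b_{j}(\xi _{m})$ are good. Moreover, the pointwise limits satisfy
\begin{equation}
\Vert \lim a(\xi _{m})_{k}\Vert \leq (1-q_{k})\Vert \lim a(\xi _{m+1})_{k}\Vert
\quad \text{for all }k.  \label{decay}
\end{equation}
This is clear from Lemma \ref{null} if $n(m)\rightarrow \infty $. Otherwise
$\theta (Dx_{m})$ and $\theta (Dx_{m}')$ tend to zero by (\ref{half}), so only
indices $j\rightarrow \infty $ occur in (\ref{Dhat}). For these, the terms of the
last sum are $O(2^{-j})$, and $h_{j}(\xi _{m+1})_{k}=O(2^{-3j})$ by (\ref{low}).
Again Lemma \ref{null} gives (\ref{decay}).

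We conclude that $a(\xi _{m})$ is good for every $m$. Indeed, either iterating
(\ref{decay}) leads to Case 1 or to a sequence in $J\cY$, or we can iterate forever
and the pointwise limit is zero. The components $b_{j}(\xi _{m})$ are good in both
cases.

Suppose that some $h_{j}(\xi _{m})$ is not good. Then $m\leq r$ and
$\vartheta _{m}>0$. By (\ref{pass}), there is $l$ such that $\zeta _{l}(x_{m})>0$
for almost all $i$ and $h_{l}(\xi _{m+1})$ is not good. In particular, $m+1\leq r$
and $h_{l}(\xi _{m+1})\neq 0$. By (\ref{class}),
\begin{equation*}
\theta (L_{m+1})\geq 2^{-l-2}\geq \theta (Dx_{m})/16\geq \theta (L_{m})/16.
\end{equation*}
Thus, if some $h_{j}(\xi _{1})$ is not good, then $r=\infty $ and, for each $m$,
$\theta _{n(m)}\geq 16^{-m}\vartheta _{1}>0$ for almost all $i$. By (\ref{L}) and
the definition of $k_{n}$,
\begin{equation*}
\lim \Vert \xi _{1}\Vert _{E}\leq \sup_{\xi \in \cS}\Vert \xi \Vert _{E}
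\prod_{m=1}^{\infty }\Big(1+\frac{1}{\log (16^{m}/\vartheta _{1})}\Big)^{-1}=0.
\end{equation*}
This contradiction proves the claim.

By Lemma \ref{level}, each component of $\xi _{1}$ converges weakly at every
level. Being bounded and good, it converges weakly in the $c_{0}$-sum. If $r=0$,
write $\xi _{1}=Jy$ and put $\vartheta _{1}=\lim \theta (y)$. If $\vartheta _{1}>0$,
only a fixed finite set of components can be nonzero, and we are done. Let
$\vartheta _{1}=0$. By Lemma \ref{null}, or by (\ref{H}) if $r=0$, the part
$(0,0,(b_{j}))$ of $\xi _{1}$ tends to zero in norm, and the bounded part
$(0,(h_{j}),0)$ tends to zero in norm at every level. The first term of
(\ref{norm}) is the norm of a $c_{0}$-sum over the levels, so the latter part is
weakly null. Hence $\xi _{1}$ converges weakly.
\end{proof}

\begin{theorem}
\label{main}There exist a reflexive Banach space $X$, a nonempty bounded closed
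convex set $C\subset X$ and an asymptotically nonexpansive mapping
$T:C\rightarrow C$ without fixed points.
\end{theorem}

\begin{proof}
Let $B$ be the closed absolutely convex hull of $\cS$. It contains $C_{0}$ and is
weakly compact by Lemma \ref{compact}. Let $\Vert \cdot \Vert _{m}$ be the gauge of
$2^{m}B+2^{-m}B_{E}$, and let $X$ be the space of all $x\in E$ with
\begin{equation*}
\Vert x\Vert _{X}=\Big(\sum_{m\geq 1}\Vert x\Vert _{m}^{2}\Big)^{1/2}<\infty .
\end{equation*}
By \cite[Lemma 1]{DFJP}, $X$ is a reflexive Banach space, $B\subset B_{X}$, and the
inclusion $X\subset E$ is continuous. For $L\in \cL_{n}$, the operator $L/k_{n}$
preserves both $B$ and $B_{E}$. Hence $L$ has norm at most $k_{n}$ on $X$.

Let $x,x'\in C_{0}$ and $n\geq 1$. The function $\theta \circ R^{n}\circ D$ is
continuous and positive on the segment joining $x$ and $x'$. So this segment can be
divided into finitely many segments with $n$-close ends. Applying (\ref{L}) to each
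of them and adding, we obtain
\begin{equation*}
\Vert T^{n}x-T^{n}x'\Vert _{X}\leq k_{n}\Vert x-x'\Vert _{X}.
\end{equation*}
Thus $T$ extends to an asymptotically nonexpansive self-mapping of the closure $C$
of $C_{0}$ in $X$.

Suppose that the extension has a fixed point, and let $x^{i}\in C_{0}$ converge to
it. Then $(x^{i})$ converges in $E$ and $\Vert x^{i}-Tx^{i}\Vert _{E}\rightarrow 0$.
Since $D$ is nonexpansive and $DT=RD$, the sequence $(Dx^{i})$ converges in $Z$ and
$\theta (Dx^{i})\rightarrow 0$. This contradicts Lemma \ref{deep}.
\end{proof}

\section{Normal structure}

A Banach space has normal structure if each of its bounded convex subsets $A$ with
more than one point contains a point $x$ such that
$\sup_{y\in A}\Vert x-y\Vert $ is less than the diameter of $A$. Zizler \cite{Zi}
proved that spaces which are uniformly convex in every direction have normal
structure. He also proved that if $S:X\rightarrow \ell _{2}$ is a bounded injective
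operator, then the equivalent norm $(\Vert x\Vert ^{2}+\Vert Sx\Vert ^{2})^{1/2}$ is
uniformly convex in every direction. We show that our mapping remains
asymptotically nonexpansive after such a renorming.

\begin{theorem}
\label{normal}The space in Theorem \ref{main} can be chosen separable, reflexive
and uniformly convex in every direction. In particular, it can be chosen to have
normal structure.
\end{theorem}

\begin{proof}
Let $f$ be a coordinate functional on $E$, that is, a single entry of one of the
components. Since $\theta _{n}\rightarrow 0$ and $(1-q_{k})^{n}\rightarrow 0$, Lemma
\ref{null} shows that $\sup_{L\in \cL_{n}}\Vert f\circ L\Vert \rightarrow 0$.
Dividing segments as in the previous proof, we get
$\Lip(f\circ T^{n})\rightarrow 0$ on $C$.

Replace $C$ by the smallest closed convex $T$-invariant subset containing a given
point, and replace $X$ by its closed linear span. Then $X$ is separable, so a
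sequence $(f_{m})$ of coordinate functionals separates its points. Scale them so
that $\sum \Vert f_{m}\Vert _{X^{\ast }}^{2}<\infty $, and put $Sx=(f_{m}(x))_{m}$.
By dominated convergence, $\alpha _{n}=\Lip(S\circ T^{n})\rightarrow 0$. In the norm
$(\Vert x\Vert _{X}^{2}+\Vert Sx\Vert ^{2})^{1/2}$, the Lipschitz constant of
$T^{n}$ is at most $(k_{n}^{2}+\alpha _{n}^{2})^{1/2}$, which tends to $1$.
\end{proof}

Reflexive spaces with normal structure have FPP by \cite{Ki}, and we obtain the
following.

\begin{corollary}
The fixed point properties for nonexpansive mappings and for asymptotically
nonexpansive mappings are not equivalent in the class of separable reflexive
Banach spaces.
\end{corollary}

\begin{remark}
The proofs above do not use \cite{OA}. By \cite{OA}, the space $X$ has FPP in every
equivalent norm, and by \cite{OA} and \cite{Wi} it cannot be superreflexive. The
proof of Lemma \ref{compact} relies on the slow convergence of $(k_{n})$. We do not
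know whether there is an example in a reflexive space with
$\sum (k_{n}-1)<\infty $.
\end{remark}

\end{document}
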